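\documentclass[12pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.9cm]{geometry}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{Th}{Theorem}[section]
\newtheorem{Lemma}[Th]{Lemma}
\theoremstyle{definition}
\newtheorem{Rem}[Th]{Remark}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}

\begin{document}
\title{A short proof of the convergence of matching measures}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Ab\'ert, Csikv\'ari and Hubai proved that when finite graphs Benjamini--Schramm converge to a vertex transitive lattice, their matching measures converge to that of the lattice, both weakly and atom by atom. We give a short, self-contained proof. It rests on one linear equation on the tree of self-avoiding walks, and on one inequality comparing the roots of two different members of the sequence.

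We also give a one-page proof of the theorem of Bencs and M\'esz\'aros that the matching measure of a connected vertex transitive lattice has no atoms.
\end{abstract}
\maketitle

\section{Introduction}

Our goal is to give an elementary proof of the theorem that links the monomer-dimer model on large finite graphs to the self-avoiding walks of an infinite lattice.

If a finite graph $G$ has $|G|$ vertices and $m_k(G)$ matchings with $k$ edges, its \emph{matching polynomial} is
\[
\mu(G,x)=\sum_{k\ge0}(-1)^km_k(G)x^{|G|-2k}.
\]
The \emph{matching measure} $\rho_G$ gives mass $1/|G|$ to each root, counted with multiplicity \cite{ACFK}.

By a \emph{lattice} we mean an infinite, locally finite graph. The self-avoiding walks from a vertex $v$ of a graph $G$ form a rooted tree $T_v(G)$, in which the children of a walk are its extensions by one step. For a vertex transitive lattice $L$, the matching measure $\rho_L$ is defined in \cite{ACH} as the spectral measure of $T_v(L)$ at its root.

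A sequence $(G_n)$ of finite graphs is \emph{Benjamini--Schramm convergent} if, for each $r$, the law of the rooted $r$-ball around a uniform random vertex of $G_n$ converges. It \emph{converges to $L$} if these laws concentrate on the $r$-ball of $L$.

\begin{Th}[Ab\'ert, Csikv\'ari and Hubai \cite{ACH}]\label{main}
Suppose that finite graphs $G_n$ of uniformly bounded degree Benjamini--Schramm converge to a vertex transitive lattice $L$. Then $\rho_{G_n}\to\rho_L$ weakly, and $\rho_{G_n}(\{x\})\to\rho_L(\{x\})$ for every real $x$.
\end{Th}

The degree bound is part of the definition of convergence in \cite{ACH}; Remark~\ref{degree} removes it. Since $\sum_km_k(G)=|\mu(G,i)|$, the theorem expresses the monomer-dimer free energy of $L$ as $\int\frac12\ln(1+t^2)\,d\rho_L(t)$. This formula underlies the numerical estimates of \cite{ACH}, which we do not revisit.

Weak convergence was first established in \cite{ACFK}. The proof of Theorem~\ref{main} in \cite{ACH} quotes the Heilmann--Lieb theorem \cite{HL}, Godsil's identity for the tree of self-avoiding walks \cite{God81}, and the equality of the matching and characteristic polynomials of a forest. For the atoms it quotes a theorem of Thom \cite{Thom} on integer polynomials, and this is the hardest ingredient. At $x=0$ it reduces to L\"uck's observation \cite{Luck} that the product of the nonzero roots is a nonzero integer. For general $x$, Thom passes to irreducible factors, controls those of large degree by their discriminants, and handles the others by the finiteness of the set of algebraic integers with bounded degree and bounded conjugates. Ab\'ert, Thom and Vir\'ag \cite{ATV} treat spectral measures of graphs along these lines.

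We keep the outline of \cite{ACH}, but quote none of these results. The first three are replaced by the single equation \eqref{linear}. For the atoms, we apply L\"uck's observation to the differences between the roots of $\mu(G_n,\cdot)$ and those of $\mu(G_m,\cdot)$, and let $m\to\infty$ with $n$ fixed. An atom of the limit then repels the roots of every $\mu(G_n,\cdot)$, except those lying exactly on it. No factorization or case distinction by degree is needed, and the arithmetic nature of $x$ plays no role.

It is also shown in \cite{ACH} that $\rho_{\mathbb Z^d}$ has no atoms. This was later generalized, in a paper extending the Gallai--Edmonds theory of Ku and Chen \cite{KC} to infinite graphs.

\begin{Th}[Bencs and M\'esz\'aros \cite{BM}]\label{atomless}
If $L$ is a connected vertex transitive lattice, then $\rho_L$ has no atoms.
\end{Th}

Section~\ref{measure} contains the whole proof of Theorem~\ref{main}, together with its version for arbitrary convergent sequences. Section~\ref{atoms} is a supplement, in which equation \eqref{linear} leads to a short proof of Theorem~\ref{atomless}.

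\section{Matching measure}\label{measure}

\subsection{Notations}

Graphs are simple, and $u'\sim u$ denotes adjacency. If $P$ is a walk or a set of vertices, then $G-P$ is obtained by deleting the vertices of $P$. The graph with no vertices has matching polynomial $1$.

Let $G$ be a finite or infinite graph with degrees at most $D$, where $D\ge1$. Write $A$ for the adjacency operator of $T_v(G)$, and $e$ for the indicator vector of its root, the walk of length $0$. As $A$ is self-adjoint and $\|A\|\le D$, there is a probability measure $\delta_{G,v}$ on $[-D,D]$ with
\[
\int F\,d\delta_{G,v}=\langle F(A)e,e\rangle
\]
for all continuous $F$. Thus $\rho_L=\delta_{L,v}$. The $k$-th moment of $\delta_{G,v}$ counts the closed walks of length $k$ at the root of $T_v(G)$, so it is determined by the $k$-ball of $G$ around $v$.

\subsection{The tree of self-avoiding walks}

The next lemma is \cite[Theorem 2.2]{ACH}. It goes back to Godsil \cite{God81}, to whom \eqref{godsil} is due. The polynomials $\mu(G-P,z)$ are also classical, see \cite{HL,God95}; we simply arrange them into a vector.

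\begin{Lemma}\label{average}
For every finite graph $G$ we have $\rho_G=\frac1{|G|}\sum_v\delta_{G,v}$. In particular, if the degrees are at most $D$, then the roots of $\mu(G,x)$ lie in $[-D,D]$.
\end{Lemma}

\begin{proof}
A matching of a graph $H$ either misses a given vertex $u$ or joins it to a neighbor. Hence
\begin{equation}\label{rec}
z\mu(H-u,z)-\sum_{u'\sim u}\mu(H-u-u',z)=\mu(H,z).
\end{equation}
Fix $v$ and a non-real $z$, and define a vector $f$ on $T_v(G)$ by $f(P)=\mu(G-P,z)$. Then
\begin{equation}\label{linear}
(zI-A)f=\mu(G,z)\,e.
\end{equation}
Indeed, let $u$ be the last vertex of $P$, and apply \eqref{rec} to the graph $H$ obtained from $G$ by deleting the other vertices of $P$. The left side is $zf(P)$ minus the sum of $f$ over the children of $P$. The right side is the value of $f$ at the parent of $P$, or $\mu(G,z)$ if $P$ is the root.

Solving \eqref{linear} for $f$ and evaluating at the root gives
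\begin{equation}\label{godsil}
\mu(G-v,z)=\mu(G,z)\int\frac{d\delta_{G,v}(t)}{z-t}.
\end{equation}
A matching with $k$ edges misses $|G|-2k$ vertices, so $\sum_v\mu(G-v,z)=\mu'(G,z)$. Averaging \eqref{godsil} over $v$, we get the identity of rational functions
\[
\int\frac{d\rho_G(t)}{z-t}=\frac{\mu'(G,z)}{|G|\,\mu(G,z)}=\frac1{|G|}\sum_v\int\frac{d\delta_{G,v}(t)}{z-t}.
\]
All these measures have finite support, and comparing residues finishes the proof.
\end{proof}

\subsection{Convergence}

The following is L\"uck's argument \cite{Luck}, applied to a resultant. The integrality of resultants is a familiar constraint on the distribution of algebraic integers, see for example \cite{Smyth}.

\begin{Lemma}\label{pairs}
Let two monic integer polynomials have roots $\alpha_1,\dots,\alpha_k$ and $\beta_1,\dots,\beta_l$, all of absolute value at most $D$, where $D\ge1$. For $0<\varepsilon<1$, the proportion of pairs $(i,j)$ with $0<|\alpha_i-\beta_j|<\varepsilon$ is at most
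\[
c(\varepsilon)=\frac{\ln(2D)}{\ln(1/\varepsilon)}.
\]
\end{Lemma}

\begin{proof}
The coefficients of $\prod_{i,j}(y-\alpha_i+\beta_j)$ are integer polynomials, symmetric in the $\alpha_i$ and in the $\beta_j$, so they are integers. Up to sign, the lowest nonzero coefficient is the product of the nonzero differences $\alpha_i-\beta_j$. If there are $N$ pairs as in the statement, it follows that $1\le\varepsilon^N(2D)^{kl}$.
\end{proof}

Theorem~\ref{main} is a special case of the next statement, which also contains \cite[Theorem 2.7]{ACH}.

\begin{Th}\label{general}
Let $(G_n)$ be Benjamini--Schramm convergent, with all degrees at most $D$. Then $\rho_{G_n}$ has a weak limit $\rho$, and $\rho_{G_n}(\{x\})\to\rho(\{x\})$ for every real $x$. If $(G_n)$ converges to a vertex transitive lattice $L$, then $\rho=\rho_L$.
\end{Th}

\begin{proof}[Proof of Theorems~\ref{main} and \ref{general}]
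Write $\rho_n=\rho_{G_n}$. By Lemma~\ref{average}, the $k$-th moment of $\rho_n$ is the expectation of a fixed function of the $k$-ball around a random vertex. There are finitely many possible balls, so this moment converges. If $(G_n)$ converges to $L$, its limit is the $k$-th moment of $\rho_L$. All the measures live on $[-D,D]$, so the claims on weak convergence follow from the Weierstrass approximation theorem.

Now fix $x$ and put $w=\rho(\{x\})$. By weak convergence,
\begin{equation}\label{port}
\limsup_n\rho_n(\{x\})\le w\le\liminf_n\rho_n(U)\qquad\text{for every open }U\ni x.
\end{equation}
So we may assume that $w>0$. Let $0<\varepsilon<1$ and $J=(x-\varepsilon/2,x+\varepsilon/2)$.

Fix $n$, and let $U$ be $J$ with the roots of $\mu(G_n,\cdot)$ other than $x$ removed. This is an open set containing $x$. If $\alpha$ is a removed root and $\beta\in U$, then $0<|\alpha-\beta|<\varepsilon$. Lemma~\ref{pairs}, applied to $\mu(G_n,\cdot)$ and $\mu(G_m,\cdot)$, therefore gives
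\[
\rho_n(J\setminus\{x\})\,\rho_m(U)\le c(\varepsilon)\qquad\text{for all }m.
\]
Letting $m\to\infty$ and using \eqref{port}, we obtain $\rho_n(J\setminus\{x\})\le c(\varepsilon)/w$. This holds for every $n$, so
\[
\liminf_n\rho_n(\{x\})\ge\liminf_n\rho_n(J)-\frac{c(\varepsilon)}w\ge w-\frac{c(\varepsilon)}w.
\]
Since $c(\varepsilon)\to0$ as $\varepsilon\to0$, the proof is complete.
\end{proof}

\begin{Rem}
With discs in place of intervals, the argument for the atoms works for any monic integer polynomials with uniformly bounded complex roots and weakly convergent root distributions. So it proves Thom's theorem in the form quoted in \cite{ACH}.
\end{Rem}

\begin{Rem}\label{degree}
Theorem~\ref{main} holds without the degree bound. The integral in \eqref{godsil} has simple real poles with positive residues, and its zeros alternate with its poles. Hence deleting a vertex changes the number of roots in any open or closed half-line by at most one.

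Suppose that $L$ is $d$-regular, and delete from $G_n$ the $o(|G_n|)$ vertices of degree greater than $d$. The measure of each half-line changes by $o(1)$, uniformly. The new graphs still converge to $L$, because a vertex whose $(r+1)$-ball was that of $L$ keeps its $r$-ball. Theorem~\ref{main} applies to them, and both of its conclusions carry over to $G_n$.
\end{Rem}

\section{Atoms of matching measures}\label{atoms}

For a finite graph $H$ and complex numbers $\mathbf z=(z_u)$ indexed by its vertices, let
\[
\mu(H,\mathbf z)=\sum_M(-1)^{|M|}\prod_{u\text{ missed by }M}z_u,
\]
where $M$ runs over the matchings of $H$. We include the standard proof of the half-plane property.

\begin{Lemma}[Heilmann and Lieb \cite{HL}]\label{half}
If $\im z_u>0$ for all $u$, then $\mu(H,\mathbf z)\ne0$, and for each vertex $v$ we have
\[
\im\frac{\mu(H,\mathbf z)}{\mu(H-v,\mathbf z)}\ge\im z_v.
\]
\end{Lemma}

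\begin{proof}
We use induction on $|H|$. As in \eqref{rec}, the quotient equals
\[
z_v-\sum_{u\sim v}\frac{\mu(H-v-u,\mathbf z)}{\mu(H-v,\mathbf z)}.
\]
By induction, each term of the sum is the reciprocal of a point of the upper half-plane, so it has negative imaginary part.
\end{proof}

The plan of the next proof is that of Gallai's lemma in matching theory, whose analogues for arbitrary roots are proved in \cite{KC,Spier,BM}. The transitivity step is suggested by the link between the half-plane property and matroids found by Choe, Oxley, Sokal and Wagner \cite{COSW}.

\begin{proof}[Proof of Theorem~\ref{atomless}]
Assume that $w=\rho_L(\{x\})>0$. For $\eta>0$ put $z=x+i\eta$. For a finite induced subgraph $H$ of $L$ and a set $U$ of its vertices, put
\[
W(U)=(i\eta)^{|U|}\,\frac{\mu(H-U,z)}{\mu(H,z)}.
\]
Applying \eqref{godsil} to $H-U$ shows that $|W(U\cup\{v\})|\le|W(U)|$. In particular, $|W(U)|\le1$.

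As $H$ exhausts $L$, the moments of $\delta_{H,v}$ tend to those of $\rho_L$, for each $v$. So by \eqref{godsil},
\[
W(\{v\})\to\int\frac{i\eta}{x-t+i\eta}\,d\rho_L(t),
\]
and this integral tends to $w$ as $\eta\to0$, by dominated convergence. A diagonal argument gives a sequence of pairs $(H,\eta)$, with $H$ exhausting $L$ and $\eta\to0$, along which $W(U)$ has a limit $w_U$ for every finite $U$, and $w_{\{v\}}=w$ for every $v$.

Call two distinct vertices $u,v$ \emph{exclusive} if $w_{\{u,v\}}=0$. In that case $w_U=0$ for every $U$ containing both. Adjacent vertices are exclusive. Indeed, by \eqref{linear} the number $\mu(H-v-u,z)/\mu(H,z)$ is then an entry of $(zI-A)^{-1}e$, a vector of norm at most $1/\eta$, so $|W(\{u,v\})|\le\eta$.

Let $S$ be a finite set of vertices, each exclusive with a vertex $v\notin S$, and let $\re a>-1$. Set $z_u=z+i\eta a$ for $u\in S$, and $z_u=z$ otherwise. Expanding in powers of $a$ and using Lemma~\ref{half}, we get
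\[
\re\frac{\sum_{U\subseteq S}a^{|U|}W(U)}{\sum_{U\subseteq S}a^{|U|}W(U\cup\{v\})}
=\re\frac{\mu(H,\mathbf z)}{i\eta\,\mu(H-v,\mathbf z)}\ge1.
\]
The denominator on the left tends to $w$, since only $U=\emptyset$ contributes in the limit. Hence
\begin{equation}\label{key}
\re\sum_{U\subseteq S}w_Ua^{|U|}\ge w\qquad\text{whenever }\re a>-1.
\end{equation}

First take $S=\{u,u'\}$, so that the sum is $1+2wa+w_{\{u,u'\}}a^2$. If $w_{\{u,u'\}}\ne0$, we can choose arbitrarily large $a$ with $\re a\ge0$ for which the last term is real and negative. This violates \eqref{key}. So two vertices that are exclusive with a third are exclusive with each other. As $L$ is connected, all pairs of distinct vertices are exclusive.

Now \eqref{key} applies to every finite $S$ avoiding $v$, and the sum equals $1+|S|wa$. Letting $a\to-1$ gives $(|S|+1)w\le1$. This is impossible, because $L$ is infinite.
\end{proof}

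\begin{Rem}
Together with the first inequality of \eqref{port}, Theorem~\ref{atomless} gives a second proof of the convergence of atoms for connected $L$, one that does not use integrality. If $L$ is instead a finite connected vertex transitive graph, the same proof with $H=L$ gives $|L|w\le1$. This recovers the theorem of Ku and Chen \cite{KC} that the matching polynomial of such a graph has simple roots.
\end{Rem}

\end{document}
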